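\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of the tight degeneracy bound\\ in online Ramsey games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lin and Song recently showed that, in the online Ramsey game with any
number of colors, Builder can obtain a monochromatic copy of a given
\(d\)-degenerate graph without leaving the class of \(d\)-degenerate graphs.
Their proof rests on the hypergraph survival game theorem of Kierstead and
Konjevod and on Ramsey's theorem for hypergraphs. We give a short,
self-contained proof by induction on the number of edges, which needs neither
result. The monochromatic copy that it produces is moreover induced.
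\end{abstract}

\section{Introduction}

The \(q\)-color online Ramsey game begins with infinitely many vertices and no
edges. In each move Builder adds an edge, and Painter must give it a color from
\([q]=\{1,\ldots,q\}\) before the next move. Builder wins when a prescribed graph
\(H\) appears in one color. Games of this kind go back to Beck~\cite{Beck} and to
Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT}.

Grytczuk, Ha\l uszczak and Kierstead~\cite{GHK} asked what Builder can achieve
when his graph has to stay in a given class, such as the graphs of bounded
degeneracy. A graph is \emph{\(d\)-degenerate} if all its vertices can be
deleted one by one so that each has degree at most \(d\) when it is deleted.
Write \(f_q(d)\) for the smallest \(k\) such that Builder can win the \(q\)-color
game for every \(d\)-degenerate target while keeping his graph
\(k\)-degenerate. The target \(K_{d+1}\) shows that
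\begin{equation}\label{eq:lower}
 f_q(d)\ge d.
\end{equation}

Equality for \(d=1\) was proved in~\cite{GHK}, and Kierstead and
Konjevod~\cite{KK} showed that degeneracy \(d\) suffices for the target
\(K_{d+1}\). For general targets, Conlon, Fox and Sudakov~\cite{CFS} obtained
\(f_q(d)\le q(d-1)+1\) and asked whether \eqref{eq:lower} is always an equality.
Chen, Lin and Song~\cite{CLS} recently proved that it is.

\begin{theorem}[Chen, Lin and Song~\cite{CLS}]\label{thm:main}
Let \(q\ge2\) and \(d\ge1\), and let \(H\) be a \(d\)-degenerate graph. Builder
has a strategy in the \(q\)-color online Ramsey game that produces a
monochromatic copy of \(H\) and keeps his graph \(d\)-degenerate at all times.
Hence \(f_q(d)=d\).
\end{theorem}

The proof in~\cite{CLS}, which is the only previous one we know of, has three
ingredients. The survival game theorem of~\cite{KK}, applied to \(d\)-uniform
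hypergraphs, gives a large set in which every \(d\)-subset is the leaf set of a
monochromatic star. The hypergraph Ramsey theorem makes the colors of these
stars agree. Finally, as in~\cite{CFS}, the construction is repeated on nested
sets, into which \(H\) is embedded one vertex at a time. Chen, Lin and Song
asked whether one can do without the hypergraph Ramsey theorem.

We give a proof that involves no hypergraphs, no form of Ramsey's theorem and
no separate embedding step. The idea is to add one edge at a time instead of
one vertex, so that Builder has to control only a pair of vertices, whatever
the value of \(d\). We allow a different target \(H_c\) in each color \(c\) and
remove from it an edge \(e_c\) whose ends can be deleted last. By induction,
Builder either wins or obtains copies of \(H_c-e_c\) in color \(c\). He arranges
for \(q\) such copies, one in each color, to lack the \emph{same} edge. He then
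draws that edge, and every reply of Painter loses.

Two parts of this plan are borrowed. Induction with a separate target for each
color is the classical device of Erd\H{o}s and Szekeres~\cite{ES}. The missing
edges are aligned by means of the survival game for pairs, which was introduced
and solved in~\cite{GHK}; we prove what we need about it in a few lines. As
in~\cite{KK,CLS}, degeneracy is controlled by deleting first the vertices that
this game discards. What is new is the induction in Lemma~\ref{lem:main}, which
makes the game for pairs sufficient for every \(d\).

\section{Proof of the main theorem}\label{sec:proof}

We start with a labeled form of the survival game for pairs. Fix \(p\ge2\) and
\(q\ge2\). Presenter and Chooser play on a finite set of vertices, all initially
\emph{live}. In a round, Presenter names a set \(P\) of \(p\) live vertices and a
label \(c\in[q]\), and Chooser picks a pair \(X\subseteq P\). The pair \(X\)
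receives the label \(c\), in addition to any labels it already has, and the
vertices of \(P\setminus X\) cease to be live. We call this the \emph{pair game}.

\begin{lemma}\label{lem:pair}
There is an integer \(N=N(p,q)\) such that, starting from \(N\) vertices,
Presenter can force a pair of live vertices that has all \(q\) labels.
\end{lemma}

\begin{proof}
A \emph{\(c\)-star} or \emph{\(c\)-clique} is a star or clique on live vertices
whose edges are pairs with label \(c\). Presenter plays \emph{within} a set if
he names only subsets of it. Such play does not affect vertices outside the set.

Within any \(p^k\) live vertices, Presenter can force a \(c\)-star with \(k\)
leaves. This is trivial for \(k=0\). Given \(p^{k+1}\) live vertices, he splits
them into \(p\) equal parts, forces a \(c\)-star with \(k\) leaves within each,
and names the set of \(p\) centers with label \(c\). If Chooser picks
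\(\{u,v\}\), then the star at \(u\) keeps its \(k\) leaves and gains the leaf
\(v\).

Put \(t(1)=1\) and \(t(m+1)=p^{t(m)}\). Within any \(t(m)\) live vertices,
Presenter can force a \(c\)-clique of order \(m\). This is trivial for \(m=1\).
To obtain order \(m+1\), he forces a \(c\)-star with \(t(m)\) leaves, forces a
\(c\)-clique of order \(m\) within the leaves, and adds the center.

Finally, put \(n_q=2\), \(n_{c-1}=t(n_c)\) and \(N=n_0\), and let \(A_0\) be the
set of all vertices. For \(c=1,\ldots,q\) in turn, Presenter forces a
\(c\)-clique \(A_c\) of order \(n_c\) within \(A_{c-1}\). The live pair \(A_q\)
lies in every \(A_c\), so it has every label.
\end{proof}

Now fix \(d\ge1\). For vertex sets \(T\subseteq S\) of a graph \(G\), write
\(S\to T\) if the vertices of \(S\setminus T\) can be deleted from \(G[S]\) one
by one so that each has degree at most \(d\) when it is deleted. Thus \(G[S]\)
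is \(d\)-degenerate exactly when \(S\to\emptyset\). The relation is transitive,
and whether \(S\to T\) holds depends only on the edges of \(G[S]\) that meet
\(S\setminus T\). In particular, if \(W\) is disjoint from \(S\) and has no
neighbor in \(S\setminus T\), then
\begin{equation}\label{eq:extend}
 S\to T\quad\text{implies}\quad S\cup W\to T\cup W.
\end{equation}

The statement that we prove by induction asks for a monochromatic copy whose
vertices can be deleted last.

\begin{lemma}\label{lem:main}
For all \(d\)-degenerate graphs \(H_1,\ldots,H_q\), there is an integer \(N\)
such that Builder, starting from \(N\) isolated vertices, can force a colored
graph \(G\) on these vertices in which, for some color \(c\) and some set \(K\),
\begin{enumerate}
\item[\textup{(i)}] \(G[K]\) is isomorphic to \(H_c\) and all its edges have
color \(c\);
\item[\textup{(ii)}] \(V(G)\to K\).
\end{enumerate}
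\end{lemma}

\begin{proof}
We use induction on \(\sum_c|E(H_c)|\). If some \(H_c\) has no edges, take
\(N=|V(H_c)|\) and draw nothing. Suppose then that every \(H_c\) has an edge. We
regard edges as pairs of vertices.

Each \(H_c\) has an edge \(e_c\) with \(V(H_c)\to e_c\). Indeed, delete vertices
of degree at most \(d\), stopping just before the deletion that would leave no
edges. What remains is a star together with isolated vertices. Since \(d\ge1\),
we can delete leaves and isolated vertices until a single edge is left.

Let \(\sigma_c\) be the strategy given by induction for the list in which
\(H_c\) is replaced by \(H_c-e_c\), on the same vertex set, and the other targets
are unchanged. Extra isolated vertices do not affect (i) or (ii), so we may
assume that \(\sigma_1,\ldots,\sigma_q\) all use the same number \(p\ge2\) of
vertices. Take \(N=N(p,q)\) from Lemma~\ref{lem:pair}.

\medskip
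\noindent\emph{The strategy.}
Builder follows Presenter's strategy from Lemma~\ref{lem:pair}, keeping the set
of live vertices independent in his graph between rounds. When Presenter names
\(P\) and \(c\), Builder plays \(\sigma_c\) on the independent set \(P\),
ignoring all other vertices. This yields a set \(K\) with \(P\to K\), and there
are two possibilities.

If \(K\) induces a copy of \(H_b\) in some color \(b\ne c\), Builder stops.
Otherwise \(K\) induces a copy of \(H_c-e_c\) in color \(c\). Let
\(X\subseteq K\) be the pair corresponding to \(e_c\), so that \(P\to K\to X\).
Builder completes the round by taking \(X\) as Chooser's answer. All the new
edges lie in \(P\), and \(X\) is not an edge because the copy is induced. Hence
the live set is again independent.

If Builder never stops in this way, he reaches a live pair with all \(q\)
labels. He joins its two vertices and stops.

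\medskip
\noindent\emph{Verification.}
Let \(G\) be the final graph; all arrows below refer to \(G\). Suppose that
\(\ell\ge0\) rounds were completed. Let \(P_i\supseteq K_i\supseteq X_i\) be the
sets of round \(i\), and let \(L_i\) be the live set after it, with
\(L_0=V(G)\). The set \(L_{i-1}\) was independent before round \(i\), and every
edge drawn after round \(i\) lies in
\(L_i=L_{i-1}\setminus(P_i\setminus X_i)\). Therefore
\begin{equation}\label{eq:local}
 \text{every edge of \(G[L_{i-1}]\) that meets \(P_i\setminus X_i\)
 was drawn in round \(i\), inside \(P_i\).}
\end{equation}
It follows that \(P_i\to K_i\to X_i\) still holds in \(G\), and that
\eqref{eq:extend} applies to both arrows with \(W=L_{i-1}\setminus P_i\). Thus
\begin{equation}\label{eq:chain}
 L_{i-1}\to K_i\cup L_i\to L_i\qquad(1\le i\le\ell).
\end{equation}

Suppose first that Builder stopped during round \(\ell+1\), having found a set
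\(K\subseteq P\) that induces \(H_b\) in color \(b\). Then (i) holds. The
vertices of \(L_\ell\setminus P\) are isolated in \(G[L_\ell]\), so
\(L_0\to L_\ell\to P\to K\), which is (ii).

Otherwise the last edge drawn is a pair \(X\) with all \(q\) labels. Let \(c\) be
the color that Painter gave it. Choose a round \(j\) in which \(X\) received the
label \(c\), so that \(X_j=X\), and put \(K=K_j\). After that round, \(K\) induced
a copy of \(H_c-e_c\) in color \(c\) with missing edge \(X\). By
\eqref{eq:local}, the only edge added later inside \(K\) is \(X\), so (i) holds.
As \(X\) is the only edge of \(G[L_\ell]\), we have \(L_j\to L_\ell\to X\). By
\eqref{eq:local} again, \(W=K\setminus X\) has no neighbor in
\(L_j\setminus X\), and so \eqref{eq:extend} turns \(L_j\to X\) into
\(K\cup L_j\to K\). Combining this with \eqref{eq:chain}, we get
\[
 L_0\to L_{j-1}\to K\cup L_j\to K,
\]
which is (ii).
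\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} with \(H_1=\cdots=H_q=H\). Then \(G[K]\) is a
monochromatic copy of \(H\), and \(V(G)\to K\to\emptyset\). So \(G\) is
\(d\)-degenerate, and so are all earlier positions, being subgraphs of \(G\).
In view of \eqref{eq:lower}, we conclude that \(f_q(d)=d\).
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:main} gives slightly more than Theorem~\ref{thm:main}. The
monochromatic copy of \(H\) is an induced subgraph of Builder's whole graph, and
its vertices can be left until last in the deletion process. The induction uses
both properties: the first keeps the missing edge available, and the second
lets Builder play on from its two ends.

The proof also answers the question in~\cite{CLS} about avoiding the hypergraph
Ramsey theorem. It does not give an efficient strategy, since each step of the
induction applies the tower function \(t\) of Lemma~\ref{lem:pair} a total of
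\(q\) times. We do not know whether, for fixed \(q\) and \(d\), a number of moves
polynomial in \(|V(H)|\) is enough for Theorem~\ref{thm:main}.

\section*{Declaration on the use of AI}

The proof and the text of this note were produced by an AI system.

\end{document}
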